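\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\triangleright}
\newcommand{\su}{\rightsquigarrow}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}

\begin{document}

\begin{center}
{\Large\bf A short arithmetical proof of strong normalization\\
for the symmetric $\lambda\mu$-calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
David and Nour proved, within arithmetic, that simply typed $\la\mu$-terms are
strongly normalizing for the rules $\be$, $\mu$ and $\mu'$. We give a shorter
proof, also arithmetical. It rests on a single substitution lemma, which is
proved by attaching ranks to the $\mu$-variables. The same lemma yields their
two results on un-typed terms: the $\mu\mu'$-reduction terminates, and
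$(x\;M_1\dots M_n)$ is strongly normalizing when the $M_i$ are.
\end{abstract}

\section{Introduction}

Parigot's $\la\mu$-calculus \cite{Par} gives a computational reading of
classical natural deduction. Its rule $\mu$ lets a $\mu$-abstraction absorb its
argument. In the {\em symmetric} calculus, a further rule $\mu'$ lets it absorb
the function applied to it. Both sides of an application may then take control,
as in the calculi of Barbanera and Berardi \cite{BB} and of Curien and Herbelin
\cite{CH}. Confluence fails, and so do the expansion lemmas behind the usual
reducibility proofs \cite{DN3}.

The strong normalization of the typed calculus has been proved in two ways.
Yamagata \cite{Yam}, following \cite{BB}, builds reducibility candidates as
fixed points. This handles second order types but is not arithmetical. David and
Nour \cite{DN1,DN2} give an arithmetical proof for simple types. They classify
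the ways in which a $\la$ or a $\mu$ can reach the root of a term after a
substitution. They then trace the cause of an infinite reduction through two
mutually defined families of substitutions, and conclude by induction on a
$5$-tuple. Batty\'anyi and Nour adapted this method to the calculus of \cite{BB}
in \cite{BN1}. They also simplified the proof for the un-typed
$\mu\mu'$-reduction \cite{BN2}. We know that work only through the account in
\cite{BN3}, and our claim of simplicity concerns the typed theorem.

The proof below needs neither the classification nor the tracing argument, and
it uses no candidates. It has three steps.
\begin{itemize}
\item We replace reduction by a {\em successor} relation, in which a $\mu$
absorbs its whole applicative context at once. From then on we only ever look one
step ahead.
\item We show that termination of this relation is preserved by any substitution
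that creates no usable $\be$-redex. The difficulty of the symmetric calculus lies
here. It is resolved by letting each $\mu$-variable carry a rank, which bounds
the terms that may be sent to it.
\item We forbid the $\be$-redexes of small type, and then allow them again one
size at a time. Only this step depends on the types.
\end{itemize}

Several ingredients are borrowed. Reducing the theorem to a substitution lemma,
substituting applicative contexts for $\mu$-variables, and counting each
occurrence of a substituted variable all come from \cite{DN1}, which extends
\cite{Dav}. The successor relation is in the style of the inductive descriptions
of strongly normalizing $\la$-terms \cite{RSSX,JM}. Lowering a degree on finite
reduction trees follows Beckmann \cite{Bec}. The ranks can be seen as a finite
substitute for the stages of the fixed point in \cite{BB,Yam}, and they recall
the depth of a debate in \cite{Coq}. What we believe to be new is
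definition~\ref{safe} and its use in lemmas~\ref{musub} and~\ref{key}.

Section~\ref{calc} recalls the calculus. The three steps occupy
sections~\ref{succ}, \ref{subst} and~\ref{typed}. Section~\ref{untyped} derives
the un-typed results, and section~\ref{future} mentions a remaining question.

\section{The calculus}\label{calc}

\subsection{Terms and contexts}

We use the syntax of \cite{DN1}, but write $[\al]M$ for their $(\al\;M)$. The
word {\em application} refers only to terms $(M\;N)$. Terms and (applicative)
{\em contexts} are given by
\[
M ::= x \mid \la x M \mid (M\;M) \mid \mu\al M \mid [\al]M
\qquad\qquad
E ::= \Box \mid (E\;M) \mid (M\;E).
\]
Terms are taken up to renaming of bound variables, and $cxty(M)$ is the size of
$M$. We write $E\pl{M}$ for $E$ with $M$ in its hole. The hole is never under a
binder or under a $[\al]$.

A {\em $\la$-substitution} is a simultaneous substitution
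$\sig=[x_1:=N_1,\dots,x_p:=N_p]$. The {\em $\mu$-substitution}
$\theta=[\al:=\be E]$ is defined by $([\al]U)\theta=[\be]E\pl{U\theta}$, and it
commutes with all the other constructions. Both kinds avoid the capture of
variables.

Let $\theta$ be of either kind, and assume $x,\al,\be$ do not occur in $\theta$.
An induction on $P$ gives
\begin{equation}\label{comm}
P[x:=Q]\theta=P\theta[x:=Q\theta],\qquad
P[\al:=\be E]\theta=P\theta[\al:=\be\,(E\theta)].
\end{equation}
Likewise, if $\be$ is not free in $P$ or $F$,
\begin{equation}\label{comp}
P[\al:=\be F][\be:=\ga E]=P[\al:=\ga\,E\pl{F}].
\end{equation}

\subsection{Types}

Types are formed with $\to$ from atoms and $\bot$. We let $lg(A)$ count the
arrows of $A$, and $\neg A$ stands for $A\to\bot$. Each $\la$-variable carries a
type and each $\mu$-variable carries a type $\neg A$. The rules are
\[
\frac{x:A\quad M:B}{\la xM:A\to B}\qquad
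\frac{M:A\to B\quad N:A}{(M\;N):B}\qquad
\frac{\al:\neg A\quad M:\bot}{\mu\al M:A}\qquad
\frac{\al:\neg A\quad M:A}{[\al]M:\bot}
\]
In the typed calculus, substitutions and the filling of holes are always assumed
to respect types. In the un-typed calculus, conditions on types are to be
ignored.

\subsection{Reduction}

The following rules may be applied anywhere in a term; the variable $\be$ is
fresh.
\[
\begin{array}{lll}
(\be) & (\la xP\;Q)\ \tr\ P[x:=Q] &\\
(\mu) & F\pl{\mu\al P}\ \tr\ \mu\be\,P[\al:=\be F] &\quad\mbox{where } F=(\Box\;N)\\
(\mu')& F\pl{\mu\al P}\ \tr\ \mu\be\,P[\al:=\be F] &\quad\mbox{where } F=(N\;\Box)
\end{array}
\]
These rules preserve types. A term typable in the sense of \cite{DN1} can be
annotated using its derivation, and its reductions lift to the annotated term.
So nothing is lost by putting the types on the variables.

Sections~\ref{succ} and~\ref{subst} have a parameter, the set of {\em active}
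terms. It is chosen in one of the following ways.
\begin{itemize}
\item In the typed calculus {\em at level $n$}, a term of type $A$ is active when
$lg(A)>n$.
\item In the un-typed calculus, either no term is active or all terms are.
\end{itemize}
Substitution and reduction do not change whether a term is active. From now on,
$\tr$ consists of $\mu$, $\mu'$ and those $\be$-steps in which $\la xP$ is
active. At level $0$ this is the full $\be\mu\mu'$-reduction. If no term is
active, it is the $\mu\mu'$-reduction.

We write $\tr^*$ for the reflexive and transitive closure of $\tr$, and $SN$ for
the set of terms without infinite reduction. For $M\in SN$, $\eta(M)$ is the
maximal length of a reduction of $M$. By (\ref{comm}), $P\tr P'$ implies
$P\theta\tr P'\theta$. Clearly, $R\tr R'$ implies $P[z:=R]\tr^*P[z:=R']$.
Pairs of integers are ordered lexicographically.

\section{A criterion for strong normalization}\label{succ}

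We first define the successors of a term and list those of a term $M\sig$
(lemma~\ref{cases}). We then show that a term is in $SN$ as soon as the process
of taking successors terminates (lemma~\ref{sound}).

\begin{definition}\rm
The {\em successors} of a term are given by the following rules.
\[
\begin{array}{l@{\qquad}l}
\mbox{\em descent} & \la xP\su P,\qquad [\al]P\su P,\qquad (P\;Q)\su P,\qquad (P\;Q)\su Q\\
\mbox{\em contraction} & E\pl{(\la xP\;Q)}\su E\pl{P[x:=Q]}\quad\mbox{if $\la xP$ is active}\\
\mbox{\em capture} & E\pl{\mu\al P}\su P[\al:=\be E]
\end{array}
\]
The rules apply to the whole term only. The variable that becomes free ($x$ in
the first descent, $\be$ in a capture) is chosen fresh. Up to this choice, a term
has finitely many successors. Those obtained by contraction or capture are the
{\em head successors}.

The set $W$ is defined inductively: $T\in W$ if all the successors of $T$ are in
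$W$. For $T\in W$, $h(T)$ is the maximal length of a $\su$-sequence starting from
$T$.
\end{definition}

Note that, up to renaming, the only successor of $\mu\al P$ is $P$ (take
$E=\Box$).

\begin{lemma}\label{cases}
Let $\sig$ be a $\la$-substitution.
\begin{enumerate}
\item If $M\su M'$, then $M\sig\su M'\sig$. Hence, if $M\sig\in W$, then $M\in W$
and $h(M)\leq h(M\sig)$.
\item Let $S$ be a head successor of $M\sig$. Then either
\begin{enumerate}
\item[(i)] $S=M'\sig$, where $M'$ is a head successor of $M$ of the same kind,
\end{enumerate}
or $M=G\pl{x}$ for some context $G$ and some $x\in dom(\sig)$ and, with $E=G\sig$
and $N=\sig(x)$, one of the following holds:
\begin{enumerate}
\item[(ii)] $S=E\pl{N'}$, where $N\su N'$ is a contraction;
\item[(iii)] $S=P[\be:=\ga E]$, where $N\su P$ is a capture with fresh variable
$\be$, and $\ga$ is the fresh variable of $S$;
\item[(iv)] $N=\la yP$ is active, $E=E'\pl{(\Box\;Q)}$ and $S=E'\pl{P[y:=Q]}$.
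\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from (\ref{comm}). For (2), look at the $\la$ or the $\mu$ used by
the step. If it belongs to $M$, we are in case (i), by (\ref{comm}). Otherwise it
lies in a copy of $N=\sig(x)$, with $M=G\pl{x}$. A $\la$ gives (iv) if it is the
root of $N$, and (ii) if it is not. A $\mu$ gives $N=F\pl{\mu\al U}$ and
$S=U[\al:=\ga\,E\pl{F}]$. By (\ref{comp}), this is (iii) with
$P=U[\al:=\be F]$.\qed
\end{proof}

\begin{lemma}\label{sound}
$W\subseteq SN$.
\end{lemma}

\begin{proof}
It suffices to show that a term $T$ whose successors are all in $SN$ is in $SN$.
This is clear unless $T=(T_1\;T_2)$. In that case $T_1,T_2\in SN$, and we argue
by induction on $\eta(T_1)+\eta(T_2)$.

Let $T\tr T'$; we show $T'\in SN$. If the step is a contraction, $T'$ is a
successor of $T$. If it is a $\mu$ or $\mu'$-step at the root, $T'=\mu\be S$ for
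a successor $S$ of $T$. In both cases we are done.

Otherwise $T=E\pl{R}$ and $T'=E\pl{R'}$, where $E\neq\Box$, $R\tr R'$, and
\begin{itemize}
\item either $R$ is the reduced redex, which is a $\mu$ or $\mu'$-redex,
\item or $R$ is not an application (it is the first such term on the path from
the root to the reduced redex).
\end{itemize}
In both cases $R'$ is not an application. The two immediate sub-terms of $T'$ are
in $SN$, with a smaller sum of $\eta$'s. By the induction hypothesis, it is thus
enough to show that each head successor $S'$ of $T'$ is in $SN$. We find a
successor $S$ of $T$ such that $S\tr^*S'$. For this, apply lemma~\ref{cases} to
$T'=E\pl{z}[z:=R']$, where $z$ is fresh.
\begin{itemize}
\item[(i)] $S'=M'[z:=R']$ with $E\pl{z}\su M'$. Take $S=M'[z:=R]$.
\item[(ii)] This cannot occur, since $R'$ is not an application.
\item[(iii)] $R'=\mu\be P'$ and $S'=P'[\be:=\ga E]$. If $R=\mu\be P$ with
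$P\tr P'$, take $S=P[\be:=\ga E]$. If not, $R=F\pl{\mu\al P}$ and
$P'=P[\al:=\be F]$. By (\ref{comp}), $S'=P[\al:=\ga\,E\pl{F}]$ is then itself a
successor of $T$.
\item[(iv)] $R'=\la yP'$, $E=E'\pl{(\Box\;Q)}$ and $S'=E'\pl{P'[y:=Q]}$. Then
$R=\la yP$ with $P\tr P'$. Take $S=E'\pl{P[y:=Q]}$.\qed
\end{itemize}
\end{proof}

\section{The set $W$ is closed under passive substitutions}\label{subst}

Suppose we substitute $\mu\al P$ for $x$ in $E\pl{x}$. A capture leads to the
term $P[\al:=\be E]$, in which $E$ is filled again, this time with the terms sent
to $\al$. These terms may contain copies of $E$, so their height can be larger
than that of $\mu\al P$. We need a measure that is smaller for them and that
survives the insertion of $E$. Definition~\ref{safe} provides one.
Lemma~\ref{init} shows that it applies to the terms of $W$, and
lemma~\ref{musub} shows that it survives. Lemma~\ref{key} is then a direct
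induction.

Give each $\mu$-variable $\al$ a {\em rank} $\rk(\al)\in\mathbb{N}\cup\{\infty\}$,
with infinitely many variables of each rank and type. Ranks matter only for free
variables: a bound variable may be renamed to one of any rank. We put
$\infty-1=\infty$.

\begin{definition}\rm\label{safe}
The sets $S_k$, for $k\in\mathbb{N}\cup\{\infty\}$, are defined by a simultaneous
induction. A term $T$ is in $S_k$ if it satisfies the three conditions below.
\begin{enumerate}
\item[(a)] If $T=[\al]P$, then $P\in S_{\rk(\al)}$. If $T$ is a
$\la$-abstraction or an application, its immediate sub-terms are in $S_\infty$.
\item[(b)] For each contraction $T\su T'$, we have $k>0$ and $T'\in S_{k-1}$.
\item[(c)] For each capture $T\su T'$, we have $k>0$ and $T'\in S_\infty$, the
fresh variable being chosen of rank $k-1$.
\end{enumerate}
\end{definition}

\noindent{\bf Remarks}

- Think of $k$ as a budget. Each head step costs one unit. A capture stores what
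is left in the fresh variable, and this becomes the budget of any term sent to
that variable. For example, $\mu\al[\al]\mu\be[\be]x$ is in $S_2$ but not in
$S_1$.

- Condition (a) does not depend on $k$.

- The sets $S_k$ are invariant under permutations of variables that preserve
ranks and types. So it does not matter which fresh variables are used.

- There is exactly one premise for each successor of $T$. Hence
$S_k\subseteq W$.

\begin{lemma}\label{init}
Let $T\in W$. If $k$ and the ranks of the free $\mu$-variables of $T$ are all
greater than $h(T)$, then $T\in S_k$.
\end{lemma}

\begin{proof}
By induction on $h(T)$. We have $k>0$. Each premise has the form $T'\in S_j$ with
$T\su T'$. The index $j$ and the ranks of the free $\mu$-variables of $T'$ are
each equal to $\infty$, to $k-1$, or to the rank of a free variable of $T$. So
they are at least $h(T)$, which is greater than $h(T')$.\qed
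\end{proof}

\begin{lemma}\label{musub}
Let $\theta=[\al:=\be E]$, where $\rk(\al)=j$ and $\rk(\be)=\infty$. Assume that
$E\pl{V}\in S_\infty$ for every $V\in S_j$ having the type of the hole. Then, for
every $k$, $T\in S_k$ implies $T\theta\in S_k$.
\end{lemma}

\begin{proof}
By induction on $h(T)$. If $T=[\al]V$, then $V\in S_j$, and so $V\theta\in S_j$
by the induction hypothesis. Thus $E\pl{V\theta}\in S_\infty$. This is the only
premise needed for $T\theta=[\be]E\pl{V\theta}$ to be in $S_k$.

Otherwise, observe that $\theta$ changes neither the outermost constructor nor
the type of any term, and that it inserts $E$ only under a $[\be]$. So the
descents, contractions and captures of $T\theta$ occur at the same places as
those of $T$. By (\ref{comm}), the premises for $T\theta\in S_k$ are therefore
the statements $T'\theta\in S_i$, where $T'\in S_i$ is a premise for $T\in S_k$.
They hold by the induction hypothesis.\qed
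\end{proof}

\begin{definition}\rm
A variable $x$ is {\em passive in $M$} if $x$ is not active, or if no term of the
form $G\pl{(x\;Q)}$ is reached from $M$ by zero or more $\su$-steps.
\end{definition}

\begin{lemma}\label{key}
Let $M\in W$ have all its free $\mu$-variables of rank $\infty$. Let
$\sig=[x_1:=N_1,\dots,x_p:=N_p]$ where, for each $i$, $x_i$ is passive in $M$ and
$N_i\in S_{k_i}$ with $k_i$ finite. Then $M\sig\in S_\infty$.
\end{lemma}

\begin{proof}
By induction on $(h(M),\sum_i m_ik_i)$, where $m_i$ is the number of free
occurrences of $x_i$ in $M$. The induction hypothesis gives two facts.
\begin{enumerate}
\item[(A)] {\em If $M\su M'$, any fresh $\mu$-variable having rank $\infty$, then
$M'\sig\in S_\infty$.} Indeed $h(M')<h(M)$, and the $x_i$ are passive in $M'$.
\item[(B)] {\em If $M=G\pl{x_i}$, $k_i>0$ and $V\in S_{k_i-1}$ has the type of
$x_i$, then $(G\sig)\pl{V}\in S_\infty$.} Indeed, this term is $G\pl{y}\sig'$,
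where $y$ is fresh and $\sig'$ extends $\sig$ by $y:=V$. We have
$G\pl{y}[y:=x_i]=M$. So, by lemma~\ref{cases}(1), $G\pl{y}\in W$,
$h(G\pl{y})\leq h(M)$, and $y,x_1,\dots,x_p$ are passive in $G\pl{y}$. The sum
has decreased by one.
\end{enumerate}
We now check definition~\ref{safe} for $M\sig$ and $k=\infty$. If $M=x_i$,
condition (a) holds because $N_i\in S_{k_i}$. For any other $M$, it follows from
(A) and the assumption on the ranks.

Conditions (b) and (c) require each head successor $S$ of $M\sig$ to be in
$S_\infty$, any fresh variable having rank $\infty$. We go through the cases of
lemma~\ref{cases}(2). In the last three, $M=G\pl{x_i}$ and $E=G\sig$.
\begin{itemize}
\item[(i)] Use (A).
\item[(ii)] $S=E\pl{N'}$, where $N_i\su N'$ is a contraction. Then $k_i>0$ and
$N'\in S_{k_i-1}$. Use (B).
\item[(iii)] $S=P[\be:=\ga E]$, where $N_i\su P$ is a capture with fresh variable
$\be$, and $\rk(\ga)=\infty$. Then $k_i>0$ and, choosing $\be$ of rank $k_i-1$,
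we have $P\in S_\infty$. By (B), lemma~\ref{musub} applies to $[\be:=\ga E]$.
Thus $S\in S_\infty$.
\item[(iv)] This cannot occur, since $x_i$ is passive in $M$.\qed
\end{itemize}
\end{proof}

\begin{corollary}\label{closed}
Let $M,N_1,\dots,N_p\in W$, and let $x_1,\dots,x_p$ be passive in $M$. Then
$M[x_1:=N_1,\dots,x_p:=N_p]\in W$.
\end{corollary}

\begin{proof}
After renaming, the free $\mu$-variables of all these terms have rank $\infty$.
By lemma~\ref{init}, $N_i\in S_{h(N_i)+1}$. Conclude by lemma~\ref{key} and
$S_\infty\subseteq W$.\qed
\end{proof}

\begin{corollary}\label{inactive}
If no sub-term of $T$ (including $T$) is active, then $T\in W$.
\end{corollary}

\begin{proof}
By induction on $T$. A variable has no successor. The only successor of
$\la xP$, $\mu\al P$ or $[\al]P$ is $P$. Finally,
$(P\;Q)=(x\;y)[x:=P,y:=Q]$, where $(x\;y)\in W$ and $x,y$ are not active, so
corollary~\ref{closed} applies.\qed
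\end{proof}

\section{Typed terms are strongly normalizing}\label{typed}

In this section terms are typed, and $W_n$, $h_n$ denote $W$, $h$ at level $n$.
Corollary~\ref{inactive} puts each term in some $W_n$. It remains to go down to
level $0$.

\begin{lemma}\label{down}
$W_{n+1}\subseteq W_n$.
\end{lemma}

\begin{proof}
Let $T\in W_{n+1}$. By induction on $(h_{n+1}(T),cxty(T))$, we show that each
successor $S$ of $T$ at level $n$ is in $W_n$. If $S$ is also a successor at
level $n+1$, the induction hypothesis applies to $S$. Otherwise
\[
T=E\pl{(\la xP\;Q)},\qquad S=E\pl{P[x:=Q]},\qquad
\la xP:A\to B,\qquad lg(A\to B)=n+1.
\]
Let $z$ be a fresh variable of type $B$. The terms $P$ and $Q$ are reached from
$T$ by descents. The term $E\pl{z}$ is smaller than $T$ and, by
lemma~\ref{cases}(1), it is in $W_{n+1}$ with $h_{n+1}(E\pl{z})\leq h_{n+1}(T)$.
So $P$, $Q$ and $E\pl{z}$ are in $W_n$ by the induction hypothesis.

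Since $lg(A),lg(B)\leq n$, neither $x$ nor $z$ is active at level $n$. Two uses
of corollary~\ref{closed} give $P[x:=Q]\in W_n$ and then
$S=E\pl{z}[z:=P[x:=Q]]\in W_n$.\qed
\end{proof}

\begin{theorem}\label{main}
The $\be\mu\mu'$-reduction is strongly normalizing on simply typed terms.
\end{theorem}

\begin{proof}
Let $T$ be typed, and let $n$ bound $lg(A)$ for the types $A$ of its sub-terms.
Then $T\in W_n$ by corollary~\ref{inactive}, and $T\in W_0$ by lemma~\ref{down}.
At level $0$ every $\la$-abstraction is active, so lemma~\ref{sound} gives the
result.\qed
\end{proof}

\noindent{\bf Remark}

The proof can be carried out in first order Peano arithmetic. The definitions of
$W$ and $S_k$ have finitely many premises, computable from the term. Membership
therefore means that a finite derivation exists, which is a $\Sigma^0_1$
condition, uniformly in the term, in $k$ and in the level. The same is true of
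$T\in SN$, read as ``the lengths of the reductions of $T$ are bounded''. Each
induction above is on an integer or a pair of integers, and is applied to a
single arithmetical formula.

\section{Two results on un-typed terms}\label{untyped}

The other two normalization theorems of \cite{DN1} correspond to the two
remaining choices of active terms.

\begin{theorem}
The $\mu\mu'$-reduction is strongly normalizing on un-typed terms.
\end{theorem}

\begin{proof}
Let no term be active, and use corollary~\ref{inactive} and
lemma~\ref{sound}.\qed
\end{proof}

\begin{theorem}
If the un-typed terms $M_1,\dots,M_n$ are strongly normalizing for the
$\be\mu\mu'$-reduction, then $(x\;M_1\dots M_n)$ is too.
\end{theorem}

\begin{proof}
Let all terms be active. If $E\neq\Box$, then by (\ref{comp}) the term
$E\pl{\mu\al P}$ reduces in at least one step to $\mu\be\,P[\al:=\be E]$. Hence,
up to renaming, each successor of a term $T$ is a strict sub-term of $T$ or a
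sub-term of a strict reduct of $T$. An induction on $(\eta(T),cxty(T))$ gives
$SN\subseteq W$, and so $M_i\in W$.

Let $M=(x\;y_1\dots y_n)$, with the $y_i$ fresh and distinct. The terms reached
from $M$ are its sub-terms. So $M\in W$ and the $y_i$ are passive in $M$.
Conclude by corollary~\ref{closed} and lemma~\ref{sound}.\qed
\end{proof}

\section{Future work}\label{future}

David and Nour \cite{DN1} ask for explicit bounds on the length of the reductions
of a typed term. Since our argument only transforms finite trees, one could try
to keep track of heights in lemmas~\ref{sound}, \ref{musub}, \ref{key}
and~\ref{down}, as Beckmann \cite{Bec} does for the $\la$-calculus. We have not
done this, and we do not know how sharp the resulting bounds would be.

\begin{thebibliography}{99}

\bibitem{BB} F. Barbanera and S. Berardi. A symmetric lambda calculus for
classical program extraction. {\em Information and Computation} 125, 1996.

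\bibitem{BN1} P. Batty\'anyi and K. Nour. Strong normalization of
$\la^{Sym}_{Prop}$- and $\overline{\la}\mu\tilde{\mu}^*$-calculi. {\em Logical
Methods in Computer Science} 13(3:34), 2017.

\bibitem{BN2} P. Batty\'anyi and K. Nour. Normalization proofs for the un-typed
$\mu\mu'$-calculus. {\em AIMS Mathematics} 5, 2020.

\bibitem{BN3} P. Batty\'anyi and K. Nour. Normalization properties of
$\la\mu$-calculus using realizability semantics. arXiv:2311.04370.

\bibitem{Bec} A. Beckmann. Exact bounds for lengths of reductions in typed
$\la$-calculus. {\em Journal of Symbolic Logic} 66, 2001.

\bibitem{Coq} T. Coquand. A semantics of evidence for classical arithmetic.
{\em Journal of Symbolic Logic} 60, 1995.

\bibitem{CH} P.-L. Curien and H. Herbelin. The duality of computation.
{\em ICFP 2000}.

\bibitem{Dav} R. David. Normalization without reducibility. {\em Annals of Pure
and Applied Logic} 107, 2001.

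\bibitem{DN1} R. David and K. Nour. Arithmetical proofs of strong normalization
results for the symmetric $\la\mu$-calculus. {\em TLCA 2005}, LNCS 3461.
arXiv:0905.1034.

\bibitem{DN2} R. David and K. Nour. Arithmetical proofs of strong normalization
results for symmetric $\la$-calculi. {\em Fundamenta Informaticae} 77, 2007.
arXiv:0905.0762.

\bibitem{DN3} R. David and K. Nour. Why the usual candidates of reducibility do
not work for the symmetric $\la\mu$-calculus. arXiv:0905.1554.

\bibitem{JM} F. Joachimski and R. Matthes. Short proofs of normalization for the
simply-typed $\la$-calculus, permutative conversions and G\"odel's T.
{\em Archive for Mathematical Logic} 42, 2003.

\bibitem{Par} M. Parigot. $\la\mu$-calculus: an algorithmic interpretation of
classical natural deduction. {\em LPAR 1992}, LNCS 624.

\bibitem{RSSX} F. van Raamsdonk, P. Severi, M. H. S{\o}rensen and H. Xi.
Perpetual reductions in $\la$-calculus. {\em Information and Computation} 149,
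1999.

\bibitem{Yam} Y. Yamagata. Strong normalization of second order symmetric
lambda-mu calculus. {\em TACS 2001}, LNCS 2215.

\end{thebibliography}

\end{document}
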